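# Hypergraph partition functions with complex weights: an explicit dichotomy at bounded degree and large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer, Goldberg and Jerrum classified the partition functions of $r$-uniform hypergraphs, $r\ge3$, defined by a nonnegative symmetric weight function. We give an explicit classification for arbitrary algebraic complex weights. The tractable cases are quadratic Gauss sums over finite Abelian groups, and they can be recognised in polynomial time. Every other case is #P-hard on hypergraphs of bounded degree and any prescribed girth. We also show that the full dichotomy for complex-weighted counting CSP holds on instances of bounded degree and any prescribed girth.

## 1. Introduction

Let $D$ be a finite set and $\mathcal F$ a finite set of functions $D^k\to\overline{\mathbb Q}$ of various arities. An instance of $\#\mathrm{CSP}(\mathcal F)$ is a set $V$ of variables and a list of constraints $(f;v_1,\dots,v_k)$ with $f\in\mathcal F$. The task is to compute
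$$Z=\sum_{\sigma:V\to D}\ \prod_{(f;v_1,\dots,v_k)}f(\sigma(v_1),\dots,\sigma(v_k)).$$
For a symmetric $g:D^r\to\overline{\mathbb Q}$, the problem $\mathrm{Eval}(g)$ is the restriction of $\#\mathrm{CSP}(g)$ to simple $r$-uniform hypergraphs. Hardness refers to polynomial-time Turing reductions.

The *degree* of a variable is its number of occurrences. Paths and cycles are taken in the variable–constraint incidence multigraph, and their *length* is the number of constraints on them. This defines distance and girth. An instance of $\#\mathrm{CSP}(g)$ of girth at least 3 is a simple hypergraph in which two edges share at most one vertex.

### Previous results

- Dyer, Goldberg and Jerrum [DGJ] gave an explicit dichotomy for $\mathrm{Eval}(g)$ when $r\ge3$ and $g\ge0$. The tractable functions are rank-one weights placed on the solutions of an equation over an Abelian group.
- For $r=2$, explicit dichotomies are known for nonnegative [BG], real [GGJT] and complex [CCL] weights. They were extended to simple graphs of bounded degree in [GCD] (nonnegative weights) and [CG] (complex weights). For $|D|=2$, an explicit complex dichotomy is given in [CLX].
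- Cai and Chen [CC] proved a dichotomy for every $\#\mathrm{CSP}(\mathcal F)$. Their criterion consists of three conditions on an infinite family of generated functions. Their hard instances have repeated constraints and unbounded degree.
- Liu and Meng [LM] recently proved that one of these three conditions implies the other two, and that the criterion is decidable. They claim no running-time bound, and their result does not describe the tractable functions in closed form.

### New results

Let $A$ be a finite Abelian group. Call $f:A\to\mathbb C$ **quadratic** if either $f=0$, or the support of $f$ is a coset $a+H$ and, for all $h,k\in H$,
$$\langle h,k\rangle:=\frac{f(x+h+k)\,f(x)}{f(x+h)\,f(x+k)}$$
is independent of $x\in a+H$. These functions generalise the affine functions of [CLX].

Given a symmetric $g$, discard every $x\in D$ with $g(x,\cdot)=0$. Join $x$ and $y$ if $g(x,y,\cdot)\ne0$. The connected components of this graph are the *components* of $g$.

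**Definition.** The function $g$ is of **Gauss type** if for each component $X$ there are a finite Abelian group $B$, a surjection $\beta:X\to B$, weights $w:X\to\overline{\mathbb Q}^*$ and a function $\varphi$ on $B$ such that
$$g(x_1,\dots,x_r)=w(x_1)\cdots w(x_r)\,\varphi(\beta x_1+\dots+\beta x_r)\quad\text{on }X^r,\tag{1}$$
and such that $\varphi$ and all the functions
$$W_d(b)=\sum_{x:\ \beta x=b}w(x)^d\qquad(d\ge1)$$
are quadratic on $B$.

**Theorem 1.** *Let $r\ge3$ and let $g:D^r\to\overline{\mathbb Q}$ be symmetric.*

*(a) If $g$ is of Gauss type, then $\#\mathrm{CSP}(g)$, and hence $\mathrm{Eval}(g)$, is in FP.*

*(b) Otherwise, for every $\gamma\ge3$ there is $\Delta$ such that $\mathrm{Eval}(g)$ is #P-hard on hypergraphs of girth at least $\gamma$ and maximum degree at most $\Delta$.*

*(c) Whether $g$ is of Gauss type can be decided in time polynomial in the size of the table of $g$.*

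In (c), the table has $|D|^r$ entries in a number field given by a minimal polynomial. The domain, the arity and the field are all part of the input.

For $g\ge0$ the criterion reduces to that of [DGJ]. The bound $\Delta$ must depend on $g$ unless $\#\mathrm P\subseteq\mathrm{FP}$. Both facts are proved in Section 8.

Our second theorem needs no symmetry. A *gadget* is an instance with a list of distinct variables called *terminals*. Its *function* is obtained by summing the product of the constraints over the other variables. Splitting the arguments of a function into two blocks turns it into a matrix $F(u,v)$. Consider the following condition on $\mathcal F$.

> **(T)** For every gadget function $F$ and every split, each cross-ratio $\dfrac{F(u,v)F(u',v')}{F(u,v')F(u',v)}$ of four nonzero entries is a root of unity.

**Theorem 2.** *If $\mathcal F$ satisfies (T), then $\#\mathrm{CSP}(\mathcal F)$ is in FP. Otherwise, for every $\gamma$ there is $\Delta$ such that $\#\mathrm{CSP}(\mathcal F)$ is #P-hard on instances of girth at least $\gamma$ and maximum degree at most $\Delta$.*

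The two theorems are linked by an algebraic statement.

**Theorem 3.** *A symmetric $g$ of arity at least 3 satisfies (T) if and only if it is of Gauss type.*

To my knowledge, the explicit classification and its polynomial-time test are new on general domains even for real weights of mixed sign. The hardness at bounded degree and large girth appears to be new even in the nonnegative setting of [DGJ].

### Results and ideas used

We use three published results.

- **[BG]** Let $A$ be a symmetric nonnegative rational matrix. Then $\#\mathrm{CSP}(A)$ is #P-hard unless any two rows are proportional or have disjoint supports.
- **[CG, Theorems 1.1 and 1.2]** Let $A$ be a symmetric algebraic complex matrix. Either $\#\mathrm{CSP}(A)$ is in FP, or it is #P-hard on simple graphs of some bounded degree.
- **[CCLL]** For an integer polynomial $Q$ of degree at most 2, the sum $\sum_{x\in\mathbb Z_N^n}\exp(2\pi iQ(x)/N)$ can be computed in polynomial time.

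The first sentence of Theorem 2 also uses the algorithm of [CC], stated in Section 5. Theorem 1 does not depend on it.

Transferring hardness witnesses by Vandermonde arguments is an idea of [CG]. Polynomial identities involving the roots of unity of the weight field appear in [LM]. Lemma 7 is inspired by the partite construction of [NR] and the doubling construction of [CHPS]. Extracting an Abelian group from a Mal'tsev operation follows [DGJ].

By *Vandermonde* we mean this fact: if $U\subset\mathbb C^*$ is finite and $\sum_{u\in U}a_uu^n=0$ for $|U|$ consecutive integers $n$, then every $a_u$ is zero.

## 2. Functions of Gauss type

Products of quadratic functions are quadratic, and so are their pullbacks under affine maps.

Let $f$ be quadratic with support $a+H$, in a group of exponent dividing $e$. The form $\langle\cdot,\cdot\rangle$ is symmetric, and by telescoping it is multiplicative in each argument. So its values are $e$-th roots of unity. The function $f_0(h)=f(a+h)/f(a)$ satisfies $f_0(h+k)=f_0(h)f_0(k)\langle h,k\rangle$. Hence
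$$f_0\Big(\sum_in_ih_i\Big)=\prod_if_0(h_i)^{n_i}\langle h_i,h_i\rangle^{n_i(n_i-1)/2}\prod_{i<j}\langle h_i,h_j\rangle^{n_in_j}.\tag{2}$$
Applying this to $2e\cdot h=0$ gives $f_0(h)^{2e}=1$. Thus **any two nonzero values of a quadratic function differ by a root of unity**.

**Proof of Theorem 1(a).** We may assume that the instance is connected and has a constraint. An assignment of nonzero weight takes all its values in one component $X$. By (1), the contribution of $X$ is $\sum_{b\in B^V}f(b)$, where
$$f(b)=\prod_{v\in V}W_{\deg v}(b_v)\prod_{(g;v_1,\dots,v_r)}\varphi(b_{v_1}+\dots+b_{v_r})$$
is quadratic.

Unless one of the factors is identically zero, the support of $f$ is the solution set of a system of linear congruences. In polynomial time we find that it is empty, or write it as $a+H$ and compute $|H|$ and generators $h_1,\dots,h_t$ of $H$.

Let $e$ be the exponent of $B$ and $\omega=\exp(\pi i/e)$. Each $f_0(h_i)$ is a power of $\omega$, and each $\langle h_i,h_j\rangle$ is an even power. So (2) equals $\omega^{Q(n)}$ for an integer quadratic polynomial $Q$ that we can compute. The contribution of $X$ is therefore
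$$f(a)\,\frac{|H|}{(2e)^t}\sum_{n\in\mathbb Z_{2e}^t}\omega^{Q(n)},$$
and [CCLL] applies. ∎

**Lemma 4.** *Let $f$ be quadratic on $A_1\times A_2$ and let $S(b)=\sum_yf(b,y)$. Any two nonzero values of $S$ differ by a root of unity.*

*Proof.* Let the support of $f$ be a coset of $H$, and put $H_0=H\cap(0\times A_2)$. Suppose $S(b),S(b')\ne0$. Choose $p=(b,y)$ and $p'=(b',y')$ in the support. With $f_0(h)=f(p+h)/f(p)$ and $\chi(h)=\langle h,p'-p\rangle$ we have
$$S(b)=f(p)\sum_{h\in H_0}f_0(h),\qquad S(b')=f(p')\sum_{h\in H_0}f_0(h)\chi(h).$$
Let $R$ be the radical of the form restricted to $H_0$. Translating $h$ by $k\in R$ multiplies the two sums by $f_0(k)$ and $f_0(k)\chi(k)$ respectively. Both sums are nonzero, so $\chi$ is trivial on $R$.

The form is nondegenerate on $H_0/R$, so $\chi=\langle\cdot,k\rangle$ on $H_0$ for some $k\in H_0$. Then $f_0(h)\chi(h)=f_0(h+k)/f_0(k)$. Hence $S(b')/S(b)=f(p')/f(p+k)$, which is a root of unity. ∎

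**Proposition 5.** *If $g$ is of Gauss type, then it satisfies (T).*

*Proof.* Cross-ratios multiply over the connected parts of a gadget. A part with no row terminal, or with no column terminal, contributes 1. So consider a connected gadget with terminals of both kinds. If the four entries are nonzero, all the terminal values involved lie in one component $X$.

On $X^k$, the gadget function is $\prod_iw(x_i)^{d_i}\cdot S(\beta x_1,\dots,\beta x_k)$, where the $d_i$ are the terminal degrees and $S$ is as in Lemma 4. The factors $w(x_i)^{d_i}$ cancel in a cross-ratio, so Lemma 4 finishes the proof. ∎

## 3. Sparse gadgets are Zariski dense

In Sections 3–5 the set $\mathcal F$ is arbitrary. Fix $\gamma\ge3$. A gadget is **sparse** if its girth is at least $\gamma$ and its terminals are pairwise at distance at least $\gamma$.

For each arity $k$, take the Zariski closure in $\mathbb C^{D^k}$ of the set of all gadget functions. Call the resulting family $\mathcal Z$. Define $\mathcal Z^{\rm sp}$ in the same way from sparse gadgets. We shall prove that $\mathcal Z^{\rm sp}=\mathcal Z$.

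We use the following observation about gluing.

> **(G)** Glue gadgets, called pieces, by identifying terminals, never identifying two terminals of one piece. A cycle that is not contained in a piece splits into $s\ge2$ paths, each lying in a piece and joining two of its terminals, with consecutive paths in different pieces. If one piece is attached along each edge of a hypergraph $\mathcal H$, and the pieces are otherwise disjoint, then $s\ge\operatorname{girth}(\mathcal H)$.

The last claim holds because the paths trace a closed non-backtracking walk in the incidence graph of $\mathcal H$.

Call $\eta:\mathbb C\to\mathbb C$ *multiplicative* if $\eta(0)=0$ and $\eta$ restricts to an endomorphism of $\mathbb C^*$. Examples are conjugation, $t\mapsto|t|^s$, the indicator of $t\ne0$, and inversion with the convention $0^{-1}=0$.

**Lemma 6.** *Both $\mathcal Z$ and $\mathcal Z^{\rm sp}$ are closed under pointwise products, permuting arguments, adding dummy arguments, summing out an argument, and $F\mapsto\eta\circ F$ for multiplicative $\eta$. The family $\mathcal Z$ is also closed under identifying arguments.*

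*Proof.* All operations other than $\eta$ can be performed on the gadgets themselves. For products, glue corresponding terminals; this preserves sparseness by (G). These operations are polynomial maps, so they pass to the closures.

Now let $F$ lie in one of the closures and let $Q$ be a polynomial vanishing on that closure. For $u\ne0$, let $a_u$ be the sum of the coefficients of those monomials of $Q$ that take the value $u$ at $F$. The pointwise powers of $F$ lie in the closure, so $\sum_ua_uu^n=0$ for all $n\ge1$. By Vandermonde every $a_u$ is zero. Hence $Q(\eta\circ F)=\sum_ua_u\eta(u)=0$. ∎

For a function $T$ with an argument $\xi$, let $V_\xi(T)$ be the span of the functions of $\xi$ obtained by fixing all other arguments. If $\xi=(\xi',\xi'')$, then $V_\xi(T)$ determines $V_{\xi'}(T)$.

**Lemma 7.** *Let $\Xi$ be finite, let $k\ge1$, and let $T:\Xi\times D^k\to\mathbb C$. For every $\ell$ there is a hypergraph $\mathcal H$ of girth at least $\ell$, given as a list of $k$-tuples $e_1,\dots,e_n$ of vertices, such that*
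$$T_{\mathcal H}(\xi_1,\dots,\xi_n)=\sum_{\sigma:V(\mathcal H)\to D}\ \prod_{i=1}^nT(\xi_i,\sigma(e_i))$$
*satisfies $V_{\xi_1}(T_{\mathcal H})=V_\xi(T)$.*

*Proof.* We prove the case $\ell=2$ and then pass from $\ell$ to $2\ell$, for all $\Xi,k,T$ at once. We may assume $T\ne0$.

For $\ell=2$, let $\mathcal H$ consist of $n$ copies of one tuple of distinct vertices. Partition the nonzero columns of $T$ into proportionality classes $Y_1,\dots,Y_t$, and write $T(\cdot,y)=c_yv_j$ for $y\in Y_j$. Then
$$T_{\mathcal H}=\sum_{j=1}^tp_j(n)\,v_j^{\otimes n},\qquad p_j(n)=\sum_{y\in Y_j}c_y^n.$$
The product $\prod_jp_j(n)$ is a nonempty sum of $n$-th powers of nonzero numbers. By Vandermonde it is nonzero for some $n>t$.

For this $n$ the tensors $v_j^{\otimes(n-1)}$ are linearly independent. Indeed, for each $j$ some product of $n-1$ linear forms vanishes at every $v_i$ except $v_j$. So $V_{\xi_1}(T_{\mathcal H})$ is the span of the $v_j$, as required.

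Now assume the lemma for $\ell$. We build hypergraphs $\mathcal H_0,\dots,\mathcal H_k$ of girth at least $2\ell$. Their vertices are coloured so that the $j$-th vertex of every edge has colour $j$. Define $T_j$ like $T_{\mathcal H_j}$, but sum only over the vertices of colour at most $j$; the values of the other vertices remain arguments. We maintain $V_{\xi_1}(T_j)=V_\xi(T)$. Start with a single edge as $\mathcal H_0$.

Given $\mathcal H_{j-1}$, write $T_{j-1}=T'(\zeta,y)$, where $y$ lists the values of the colour-$j$ vertices and $\zeta$ lists all other arguments. The inductive hypothesis for $T'$ gives a hypergraph $\mathcal H'$ of girth at least $\ell$. Form $\mathcal H_j$ by replacing each edge of $\mathcal H'$ with a copy of $\mathcal H_{j-1}$, attached along its colour-$j$ vertices.

Then $T_j=T'_{\mathcal H'}$. Its span in the argument $\zeta$ of the first copy is $V_\zeta(T')$, so its span in $\xi_1$ is unchanged too. Distinct colour-$j$ vertices of $\mathcal H_{j-1}$ have distance at least 2, so $\mathcal H_j$ has girth at least $2\ell$ by (G). Take $\mathcal H=\mathcal H_k$. ∎

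**Proposition 8.** $\mathcal Z^{\rm sp}=\mathcal Z$.

*Proof.* Fix $f\in\mathcal F$ and a position $i$, and put $V=V_{x_i}(f)\subseteq\mathbb C^D$.

*Some sparse gadget has a function $M(x,y)$ with $V_x(M)=V$*, where $x$ is one terminal and $y$ lists the others. Start with the single constraint $f$, with all its variables as terminals.

Suppose we have a gadget of girth at least $\gamma$, with $V_x(M)=V$ and with terminals pairwise at distance at least $\delta\ge1$. If $x$ is its only terminal, it is sparse. Otherwise apply Lemma 7 to $M$ with $\Xi=D$ and $\ell=\gamma$. Attach a copy of the gadget along each edge of $\mathcal H$ by its terminals $y$, and keep only the copies of $x$ as terminals. The span at the first terminal is still $V$. The girth is at least $\gamma$ by (G), and the terminals are now pairwise at distance at least $2\delta$. Repeat until $\delta\ge\gamma$.

*The orthogonal projection $P_{f,i}$ onto $V$ lies in $\mathcal Z^{\rm sp}$.* By Lemma 6, the matrix $L=MM^*$ and its matrix powers lie in $\mathcal Z^{\rm sp}$. Since $L$ is positive semidefinite with range $V$, we have
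$$L^n=\sum_j\lambda_j^nP_j,\qquad\lambda_j>0,\qquad\sum_jP_j=P_{f,i}.$$
For any polynomial $Q$ we can therefore write $Q(L^n)=\sum_{u>0}a_uu^n$ with $Q(P_{f,i})=\sum_ua_u$. If the former vanishes for all $n\ge1$, so does the latter, by Vandermonde.

Finally, take any gadget. Replace each constraint $f(v_1,\dots,v_k)$ by
$$f(v_1',\dots,v_k')\prod_iP_{f,i}(v_i,v_i'),$$
where the $v_i'$ are fresh internal variables. This leaves the gadget function unchanged.

If each $P_{f,i}$ is replaced by an arbitrary sparse two-terminal gadget, called a connector, the whole gadget becomes sparse. Indeed, every cycle not contained in a connector, and every path between two original variables, traverses a connector from one terminal to the other. The function of the whole gadget is polynomial in the connector functions. Since each $P_{f,i}$ lies in $\mathcal Z^{\rm sp}$, so does the original gadget function. ∎

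## 4. Hardness when (T) fails

All gadget values lie in the number field generated by the values of $\mathcal F$. Let $N$ be the number of roots of unity in this field. Then (T) says that all gadget functions satisfy the polynomial identities
$$pp'\,(p^N-p'^N)=0,\qquad p=F(u,v)F(u',v'),\quad p'=F(u,v')F(u',v).\tag{3}$$

Suppose (T) fails. By Proposition 8, the function $F$ of some *sparse* gadget violates (3), so it has a cross-ratio $\rho$ of infinite order. Let $k$ be its arity. The matrix
$$A\big((u,v),(u',v')\big)=F(u,v')\,F(u',v)$$
is symmetric, is indexed by $D^k$, and is the function of a sparse gadget with $2k$ terminals. Fixing $u',v$ with $F(u',v)\ne0$ shows that $A$ contains a nonzero multiple of $F$ as a submatrix. So $\rho$ is a cross-ratio of $A$.

We first show that $\#\mathrm{CSP}(A)$ is #P-hard, by a standard interpolation. The nonzero entries of $A$ generate a finitely generated Abelian group. It has a homomorphism $\nu$ to $\mathbb Z$ with $\nu(\rho)\ne0$. Replace each nonzero entry $t$ of $A$ by $2^{\nu(t)}$ to obtain $A'$. This matrix has a positive $2\times2$ submatrix of rank 2, so $\#\mathrm{CSP}(A')$ is #P-hard by [BG].

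Given an instance, let $N_t$ count the assignments of $A$-weight $t$. There are polynomially many candidates $t\ne0$, namely the monomials of the appropriate degree in the entries of $A$. Repeating every constraint $n$ times gives the $A$-partition function $\sum_tN_tt^n$. Solving a Vandermonde system yields all $N_t$, and hence the $A'$-partition function $\sum_tN_t2^{\nu(t)}$.

If $\#\mathrm P\subseteq\mathrm{FP}$, the hardness we want is trivial. Otherwise [CG] shows that $\#\mathrm{CSP}(A)$ is #P-hard on simple graphs of bounded degree. Given such a graph, replace each vertex by $k$ variables and each edge by a copy of the sparse gadget for $A$. The resulting instance of $\#\mathrm{CSP}(\mathcal F)$ has the same partition function and bounded degree. Its girth is at least $\gamma$ by (G). This proves the hardness part of Theorem 2. ∎

## 5. Consequences of (T)

Assume (T). Let $\mathcal C$ consist of the functions obtained from members of $\mathcal Z$ by fixing some arguments, possibly none, to constants. It inherits all the closure properties of Lemma 6. We use $\mathcal C$ only algebraically; no reductions are needed.

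**Lemma 9.** *Under any split, two rows of a function in $\mathcal C$ are proportional or orthogonal.*

*Proof.* Fixed arguments can be put in the row block, so it suffices to treat $F\in\mathcal Z$. The matrix $G=FF^*$ lies in $\mathcal Z$, and (3) holds throughout $\mathcal Z$. If $G(u,u')\ne0$, the cross-ratio $G(u,u)G(u',u')/|G(u,u')|^2$ is a positive root of unity, so it equals 1. This is the equality case of Cauchy–Schwarz. ∎

For $F\in\mathcal C$ and $G=FF^*$, put $J_F(u,u')=G(u,u')\,G(u',u')^{-1}$. Then $J_F\in\mathcal C$, and Lemma 9 gives
$$J_F(u,u')=\begin{cases}\lambda&\text{if }F(u,\cdot)=\lambda F(u',\cdot)\ne0,\\0&\text{if there is no such }\lambda.\end{cases}$$
Let $\Omega_F$ be its support, the relation "the two rows are nonzero and proportional".

Call a relation *definable* if its indicator is in $\mathcal C$. Supports of members of $\mathcal C$ are definable. Definable relations are closed under conjunction, substitution of constants, and projection (sum, then take the support). By Lemma 9 they are *rectangular*: under any split, two rows that meet are equal.

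The next lemma is the standard passage from rectangularity to a Mal'tsev operation; compare [BD, LM].

**Lemma 10.** *There is a map $m:D^3\to D$ with $m(x,y,y)=m(y,y,x)=x$ that, applied coordinatewise, preserves every definable relation.*

*Proof.* Consider the maps $m$ that preserve all definable relations and satisfy $m(x,x,x)=x$. There are finitely many maps $D^3\to D$, so finitely many relations suffice to specify this set. It is therefore a definable relation whose variables are the values of $m$ on nonconstant triples.

Project it to the two blocks $(m(x,y,y))_{x\ne y}$ and $(m(y,y,x))_{x\ne y}$. Write $\mathbf x=(x)_{x\ne y}$ and $\mathbf y=(y)_{x\ne y}$. The three coordinate projections $D^3\to D$ give the pairs $(\mathbf x,\mathbf y)$, $(\mathbf y,\mathbf y)$ and $(\mathbf y,\mathbf x)$. Rectangularity gives $(\mathbf x,\mathbf x)$. ∎

**End of the proof of Theorem 2.** View each gadget function $F$ of arity at least 2 as a matrix whose column index is its last argument. Cai and Chen [CC] prove that $\#\mathrm{CSP}(\mathcal F)$ is in FP if the following three conditions hold.

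1. *Mal'tsev.* One map satisfying the identities of Lemma 10 preserves the supports of all gadget functions and all the relations $\Omega_F$.
2. *Type partition.* The type of a prefix of a row index is the set of $\Omega_F$-classes containing an extension of it. Types of prefixes of equal length are equal or disjoint.
3. *Block orthogonality.* In every purification of $F$, two nonzero rows $p,p'$ have disjoint supports or proportional absolute values. In the latter case they are proportional, or orthogonal on each level set of $|p|$.

Up to a scalar, a purification applies a homomorphism from a subgroup of $\mathbb C^*$ into $\mathbb C^*$ to the nonzero entries. Such a homomorphism extends to $\mathbb C^*$ by divisibility. So it suffices to check condition 3 for all $F'=\eta\circ F$ with $\eta$ multiplicative.

Condition 1 is Lemma 10. Condition 2 is rectangularity of the projection of $\Omega_F$ that keeps a prefix of the first row index and all of the second.

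The first assertion of condition 3 is Lemma 9 for $|F'|$. Suppose $|p|,|p'|$ are proportional but $p,p'$ are not. Lemma 9 for $F'|F'|^n$ gives
$$\sum_zp(z)\overline{p'(z)}\,|p(z)|^{2n}=0\qquad(n\ge1).$$
Vandermonde then gives orthogonality on each level set. ∎

## 6. From (T) to Gauss type

Let $g$ be symmetric of arity $r\ge3$ and satisfy (T). Fix a component $X$ and an element $o\in X$.

Let $R$ be the projection of the support of $g$ to $r-1$ coordinates, with rows indexed by the first coordinate. If $g(x,y,z)\ne0$, then rows $x$ and $y$ of $R$ meet at $z$, so they are equal. By connectivity, all rows indexed by $X$ are equal. By symmetry, $R\supseteq X^{r-1}$. In particular,
$$g(x,y,\cdot)\ne0\quad\text{for all }x,y\in X.\tag{4}$$
So $X=\{x:g(o,x,\cdot)\ne0\}$ is definable. From now on we restrict variables to $X$, and identify a function on $X^k$ with its extension by zero.

### 6.1 The group

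Write $x\sim x'$ if $g(x,\cdot)$ and $g(x',\cdot)$ are proportional. Let $B=X/{\sim}$ and let $\beta$ be the quotient map.

Let $J(x,y,x',y')$ be the function $J_g$ for the split whose row block consists of two arguments. Write $(x,y)\equiv(x',y')$ when it is nonzero. By (4), $\equiv$ is an equivalence relation on $X^2$. The class of $(x,y)$ depends only on the unordered pair $\beta x,\beta y$. Both $\sim$ and $\equiv$ are definable.

**Lemma 11.** *If $(x,y_0)\equiv(x',y_0)$ for some $y_0$, then $x\sim x'$.*

*Proof.* Consider the matrix $C((x,x'),y)=J(x,y,x',y)$. Every row $(t,t)$ is identically 1. Our row $(x,x')$ is nonzero, so by rectangularity it is nowhere zero. It suffices to show that it is constant.

Take $y,y'\in X$. By (4), there are $t\in X$ and $z\in X^{r-3}$ with $g(t,y,y',z)\ne0$. The relation $\Omega_C$ contains
$$(x,x',x,x'),\qquad(x,x,x,x),\qquad(x,x,t,t).$$
Applying $m$ shows that it contains $(x,x',t,t')$, where $t'=m(x',x,t)$. So row $(t,t')$ is a nonzero multiple of row $(x,x')$. By the symmetry of $g$,
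$$C((t,t'),y)\,g(t',y,y',z)=g(t,y,y',z)=C((t,t'),y')\,g(t',y,y',z).$$
The middle term is nonzero. So row $(t,t')$ takes the same value at $y$ and $y'$, and hence so does row $(x,x')$. ∎

**Lemma 12.** *The set $B$ has an Abelian group structure with zero $\beta o$ such that*
$$(x,y)\equiv(x',y')\iff\beta x+\beta y=\beta x'+\beta y'.\tag{5}$$
*The map $m$ induces $(a,b,c)\mapsto a-b+c$ on $B$.*

*Proof.* Apply $m$ to the tuples $(x,y,x,y)$, $(x,x',x,x')$ and $(x,x',x',x)$ of $\equiv$. This shows that for all $x,y,x'$ there is $y'$ with $(x,y)\equiv(x',y')$. By Lemma 11, $\beta y'$ is unique.

Define $\beta x+\beta y=\beta t$ when $(x,y)\equiv(o,t)$. This operation is well defined and commutative, has identity $0=\beta o$, and satisfies (5). Solving $(o,o)\equiv(x',y')$ for $y'$ gives inverses.

Since $m$ preserves $X$, $\sim$ and $\equiv$, it induces a map $B^3\to B$ that respects addition. Hence $a+c=m(a,0,0)+m(0,0,c)=m(a,0,c)$. It follows that
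$$(a+b)+c=m(a+b,0,c)=m(a,0,0)+m(b,0,c)=a+(b+c).$$
Finally, $m(a,b,c)=m(a-b,0,0)+m(b,b,b)+m(0,0,c-b)=a-b+c$. ∎

### 6.2 Functions on the group are quadratic

Let $\mathcal C_B$ consist of the functions $f$ on powers of $B$ with $f\circ\beta\in\mathcal C$. The function $n(x)=\sum_y\mathbf 1[x\sim y]$ lies in $\mathcal C$.

Weighting a summed variable by $n^{-1}$ shows that $\mathcal C_B$ is closed under sums over $B$. Weighting each column variable by $n^{-1/2}$ shows that Lemma 9 holds for $\mathcal C_B$. By (5), $\mathcal C_B$ contains the indicator of $a+b=c$. So it is also closed under substituting sums of variables and constants for arguments.

**Lemma 13.** *Every $f\in\mathcal C_B$ is quadratic.*

*Proof.* Assume $f\ne0$. Its support is closed under $a-b+c$, so it is a coset. After a translation we may assume that it is a subgroup $H$.

Let $\Gamma$ be the multiplicative group of functions on $H$ generated by the nonzero constants and the functions $x\mapsto f(x+h)/f(x)$ for $h\in H$. This group is closed under translation. We claim that for $\psi_1,\psi_2,\psi_3\in\Gamma$,
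$$\psi_1(x)\,\psi_2(y)\,\psi_3(x+y)\ \text{ is constant on }H^2\text{ or has sum zero}.\tag{6}$$
Indeed, up to a scalar this function is a row of a matrix
$$E\big((h_j)_j,(x,y)\big)=\mathbf 1_H(x)\mathbf 1_H(y)\prod_j\big(f(\ell_j+h_j)\,f(\ell_j)^{-1}\big)^{\pm1},\qquad\ell_j\in\{x,y,x+y\}.$$
The matrix lies in $\mathcal C_B$, and its row with all $h_j=0$ is the indicator of $H^2$. So Lemma 9 gives (6). In particular, every nonconstant member of $\Gamma$ has sum zero.

Fix $\psi\in\Gamma$ and put $S(y)=\sum_{x\in H}\psi(x+y)/\psi(x)$. This is a linear combination of members of $\Gamma$, and $S(0)=|H|\ne0$. Write $S=\sum_jc_j\chi_j$ with pairwise nonproportional $\chi_j\in\Gamma$ and $c_1\ne0$. Then
$$\sum_{x,y\in H}\frac{\psi(x+y)}{\psi(x)\chi_1(y)}=c_1|H|\ne0.$$
By (6) the summand is constant, so $\psi(x+y)/\psi(x)$ is independent of $x$. Taking $\psi(x)=f(x+h)/f(x)$ shows that $f$ is quadratic. ∎

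We shall combine Lemma 13 with the following observation.

> **(Q)** Let $f$ be quadratic with support $H^3$, where $H$ is a group. If $f(0,b,c)=f(a,0,c)=1$ for all $a,b,c\in H$, then $f(a,b,c)$ is independent of $c\in H$.

To see this, compute $\langle(a,0,0),(0,b,0)\rangle$ at the base point $(0,0,c)$. The result is $f(a,b,c)$.

### 6.3 The factorisation

Choose representatives $s:B\to X$ with $s(0)=o$. Define $w_0$ by $g(x,\cdot)=w_0(x)\,g(s(\beta x),\cdot)$, and put
$$\kappa(a,b)=J\big(s(a),s(b),o,s(a+b)\big).$$
Then $\kappa$ is symmetric and nowhere zero, and $\kappa(0,b)=1$. The function $j(x,y,t)=J(x,y,o,t)$ lies in $\mathcal C$ and satisfies
$$j(x,y,t)=\frac{w_0(x)w_0(y)}{w_0(t)}\,\kappa(\beta x,\beta y)\,\mathbf 1[\beta x+\beta y=\beta t].\tag{7}$$

In the product $j(x,y,p)\,j(p,z,t)\,j(y,z,p')^{-1}j(x,p',t)^{-1}$ all the factors $w_0$ cancel. So this product defines a member of $\mathcal C_B$. Summing out $p,p',t$ over $B$ shows that
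$$\alpha(a,b,c)=\frac{\kappa(a,b)\,\kappa(a+b,c)}{\kappa(b,c)\,\kappa(a,b+c)}$$
lies in $\mathcal C_B$. It is nowhere zero, and it equals 1 whenever one of its arguments is 0. By Lemma 13 and (Q),
$$\alpha=1.\tag{8}$$

By (8) and the symmetry of $\kappa$, the rule $(\lambda,a)(\mu,b)=(\lambda\mu\kappa(a,b),a+b)$ makes $\overline{\mathbb Q}^*\times B$ an Abelian group. Since $\overline{\mathbb Q}^*$ is divisible, the homomorphism $(\lambda,0)\mapsto\lambda$ extends to the whole group. Let $\tau(a)$ be the image of $(1,a)$. Then
$$\tau(a)\tau(b)=\kappa(a,b)\,\tau(a+b).\tag{9}$$

Let $\tau$ now be *any* nowhere-zero algebraic solution of (9), and put $w(x)=w_0(x)\,\tau(\beta x)$. Then $w(o)=1$, and (7) gives
$$J(x,y,x',y')=\frac{w(x)w(y)}{w(x')w(y')}\,\mathbf 1[\beta x+\beta y=\beta x'+\beta y'].\tag{10}$$
Thus $g(x_1,\dots,x_r)/\prod_iw(x_i)$ is unchanged when two arguments $x,y$ are replaced by $o$ and $s(\beta x+\beta y)$. Doing this $r-1$ times proves (1), with
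$$\varphi(b)=g(o,\dots,o,s(b))/\tau(b).$$
Note that the derivation of (1) used only (4), (5) and (8).

### 6.4 The functions $\varphi$ and $W_d$

**Lemma 14.** *Let $f:B\to\mathbb C$ and let $d$ be a nonzero integer. If $U(x)=w(x)^df(\beta x)$ lies in $\mathcal C$, then $f$ is quadratic.*

*Proof.* Assume $f\ne0$. The support of $U$ is definable, so the support of $f$ is a coset $a+H$. By (10), the factors $w$ cancel in
$$U(x)\,U(y)\,U(x')^{-1}U(y')^{-1}J(x,y,x',y')^{-d}.$$
So this product defines a member of $\mathcal C_B$. After substitution, $\mathcal C_B$ contains the function supported on $H^3$ and given there by
$$(h,k,b)\mapsto\frac{f(a+b+h+k)\,f(a+b)}{f(a+b+h)\,f(a+b+k)}.$$
It equals 1 when $h=0$ or $k=0$. By Lemma 13 and (Q), it is independent of $b$. ∎

The lemma applies to $\varphi$ and to every $W_d$, because
$$g(x,o,\dots,o)=w(x)\,\varphi(\beta x),\qquad\sum_yJ(y,o,x,o)^d=w(x)^{-d}\,W_d(\beta x).$$
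So $g$ is of Gauss type. With Proposition 5 this proves **Theorem 3**. With Section 4 it proves **Theorem 1(b)**. ∎

## 7. Deciding the criterion

**Lemma 15.** *Let $q=|D|$. If $W_d$ is quadratic for $1\le d\le2q^8$, then it is quadratic for all $d\ge1$.*

*Proof.* Given $f:B\to\mathbb C$ and $x\in B$, abbreviate $f(x+h)$ to $[h]$. We claim that $f$ is quadratic exactly when, for all $x,h,k,l\in B$,
$$[0][h][k]\,\big(|[h+k]|^2-|[0]|^2\big)=0$$
and
$$[0][h][k][l]\,\big([h+k+l][h][k][l]-[0][h+k][h+l][k+l]\big)=0.$$
The first identity forces a nonempty support to be a coset. It holds for quadratic functions because they have constant modulus on their support. Given the first identity, the second says that $\langle h,k\rangle$ is the same at $x$ and at $x+l$. This proves the claim.

For $f=W_d$, each left side expands into at most $2q^8$ terms $\pm u^d$, with $u\ne0$ independent of $d$. The lemma follows by Vandermonde. ∎

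**Proof of Theorem 1(c).** Let $K$ be the input field. For each component, do the following, rejecting if a check fails.

1. Check (4). Compute $\sim$ and $J$, and choose $o$ and $s$.
2. Check that the rule in Lemma 12 defines an Abelian group satisfying (5).
3. Compute $w_0$ and $\kappa$, and check (8).
4. Check that $\varphi$ and $W_1,\dots,W_{2q^8}$ are quadratic.

Step 4 does not require computing $\tau$. Each function to be tested has the form $\tau^nf$ with $f$ computable in $K$. For $\varphi$, take $n=-1$ and $f(b)=g(o,\dots,o,s(b))$. For $W_d$, take $n=d$ and $f(b)=\sum_{\beta x=b}w_0(x)^d$. The support of $\tau^nf$ is that of $f$, and (9) gives
$$\frac{\tau(x+h+k)\,\tau(x)}{\tau(x+h)\,\tau(x+k)}=\frac{\kappa(x,k)}{\kappa(x+h,k)}.$$
So the definition of "quadratic" can be checked directly in $K$. There are polynomially many checks and all exponents are polynomially bounded. The running time is therefore polynomial.

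If all checks succeed, then $g$ is of Gauss type by Section 6.3 and Lemma 15. Conversely, if $g$ is of Gauss type, then it satisfies (T) by Proposition 5, and all checks succeed by Section 6. ∎

## 8. Special cases and sharpness

**Nonnegative weights.** Let $g\ge0$ be of Gauss type, and use the representation from Section 6. Since $\kappa>0$, we may replace $\tau$ by $|\tau|$. Then $w>0$, $W_d>0$ and $\varphi\ge0$.

A nonnegative quadratic function is constant on its support. The support of $\varphi$ must be a single point $a$, since otherwise two different classes of $\sim$ would have proportional slices $g(x,\cdot)$. Each $W_d$ is constant, so by Vandermonde all fibres of $\beta$ carry the same multiset of weights. Hence $X\cong B\times[t]$ for some $t$, and after rescaling the weights,
$$g\big((b_1,i_1),\dots,(b_r,i_r)\big)=\lambda_{i_1}\cdots\lambda_{i_r}\,\mathbf 1[b_1+\dots+b_r=a].$$
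This is the criterion of [DGJ].

**A nontrivial phase.** Take $X=B=\mathbb Z_4$, $w=1$ and $\varphi=(1,0,i,0)$. This $g$ is of Gauss type. Its support is given by an equation over $\mathbb Z_2$, but its phase involves the nonsplit extension $\mathbb Z_4$.

**Weighted equations.** Let $\beta:D\to B$ be surjective, let $w$ be nowhere zero, and put
$$g(x_1,\dots,x_r)=\prod_iw(x_i)\cdot\mathbf 1\Big[\sum_i\beta x_i=0\Big].$$
Choose $o$ with $\beta o=0$ and take $\tau(b)=w(s(b))/w(o)$. Then Section 6 returns the given $B$ and $\beta$, and the given $w$ up to a scalar. So $g$ is of Gauss type exactly when these particular $W_d$ are all quadratic. Take $B=\mathbb Z_2$.

- Fibre weights $\{1,1\}$ and $\{1,-1\}$ give $W_d=(2,0)$ or $(2,2)$. This case is tractable, although the fibres carry different weights.
- Fibre weights $\{1,1,1\}$ and $\{1,1,-1\}$ give $W_1=(3,1)$. This case is #P-hard, although $|g|$ is tractable.

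**Proposition 16.** *For all $r\ge3$ and $\Delta\ge1$, there is a symmetric $r$-ary $g$ with nonnegative integer values such that $\mathrm{Eval}(g)$ is #P-hard, but is in FP on hypergraphs of maximum degree at most $\Delta$.*

*Proof.* Take the weighted equation with $D=\{1,\dots,2^{\Delta+1}\}$, $B=\mathbb Z_2$ and $w(x)=x$, where $\beta x$ is the parity of the binary digit sum of $x-1$. This is Prouhet's classical partition. The function
$$\sum_{x\in D}(-1)^{\beta x}\exp(xt)=\exp(t)\prod_{j=0}^{\Delta}\big(1-\exp(2^jt)\big)$$
vanishes to order exactly $\Delta+1$ at $t=0$.

Hence $W_d(0)=W_d(1)$ for $d\le\Delta$, and the algorithm of Section 2 works on instances of maximum degree at most $\Delta$. But $W_{\Delta+1}$ takes two distinct positive values, so it is not quadratic. Theorem 1(b) now gives hardness. ∎

## References

[BD] A. Bulatov, V. Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. *Inform. and Comput.* 205 (2007).

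[BG] A. Bulatov, M. Grohe. The complexity of partition functions. *Theoret. Comput. Sci.* 348 (2005).

[CC] J.-Y. Cai, X. Chen. Complexity of counting CSP with complex weights. *J. ACM* 64 (2017); arXiv:1111.2384.

[CCL] J.-Y. Cai, X. Chen, P. Lu. Graph homomorphisms with complex values: a dichotomy theorem. *SIAM J. Comput.* 42 (2013).

[CCLL] J.-Y. Cai, X. Chen, R. Lipton, P. Lu. On tractable exponential sums. FAW 2010; arXiv:1005.2632.

[CG] J.-Y. Cai, A. Govorov. Dichotomy for graph homomorphisms with complex values on bounded degree graphs. FOCS 2020; arXiv:2004.06620.

[CHPS] D. Conlon, H. Hàn, Y. Person, M. Schacht. Weak quasi-randomness for uniform hypergraphs. *Random Structures Algorithms* 40 (2012).

[CLX] J.-Y. Cai, P. Lu, M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. System Sci.* 80 (2014).

[DGJ] M. Dyer, L. A. Goldberg, M. Jerrum. A complexity dichotomy for hypergraph partition functions. *Comput. Complexity* 19 (2010); arXiv:0811.0037.

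[GCD] A. Govorov, J.-Y. Cai, M. Dyer. A dichotomy for bounded degree graph homomorphisms with nonnegative weights. *J. Comput. System Sci.* 132 (2023).

[GGJT] L. A. Goldberg, M. Grohe, M. Jerrum, M. Thurley. A complexity dichotomy for partition functions with mixed signs. *SIAM J. Comput.* 39 (2010).

[LM] C. Liu, B. Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845 (2026).

[NR] J. Nešetřil, V. Rödl. A short proof of the existence of highly chromatic hypergraphs without short cycles. *J. Combin. Theory Ser. B* 27 (1979).
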